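# Consistency of Circuit Lower Bounds beyond $\mathsf V^0_2$ and $\mathsf S^1_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atserias, Buss and Müller showed that $\mathsf V^0_2$ is consistent with $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$. We extend this to a theory that also has $\Sigma^{1,b}_1$-choice, $\Sigma^{1,b}_1$-induction of length $|x|^{o(1)}$, comprehension with quantifiers over sets below $2^{|x|^{o(1)}}$, and all true sentences asserting a $\mathsf{NEXP}$-property of all numbers. A positive constant in place of the first $o(1)$ would give $\mathsf U^1_2$, and in place of the second it would give $\mathsf V^1_2$. The lower bound holds at all large lengths, even against $\mathsf{coNEXP}$ with arbitrary advice. This answers two questions of Thapen. We also show that $\mathsf S^1_2$ is consistent with superpolynomial circuit lower bounds for *deterministic* barely superpolynomial time, which was known only for $\mathsf{EXP}$. Finally, we prove that reaching $\mathsf U^1_2$ with the true sentences included is equivalent to an open lower bound problem.

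## 1 Introduction

Buss' theories [Bus]
$$\mathsf S^1_2\subseteq\mathsf T^1_2\subseteq\cdots\subseteq\mathsf T_2\subseteq\mathsf V^0_2\subseteq\mathsf U^1_2\subseteq\mathsf V^1_2$$
classify proofs by the complexity of their induction formulas. Roughly, $\mathsf S^1_2$ reasons in polynomial time, $\mathsf T_2$ and $\mathsf V^0_2$ in the polynomial hierarchy, $\mathsf U^1_2$ in polynomial space, and $\mathsf V^1_2$ in exponential time. Much of complexity theory is provable low in this chain. Krajíček [Kra95] therefore proposed to show that its main conjectures are at least consistent with these theories.

For circuit lower bounds, one wants a strong theory, a small class of hard problems, and a powerful class of devices that fail on them. The best-known goal is the consistency of $\mathsf S^1_2$ with $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. That goal is not reached here.

### 1.1 Previous consistency results

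Fixed-polynomial lower bounds are known to be consistent for $\mathsf P$ with Cook's theory $\mathsf{PV}$ [KO], and for $\mathsf{NP}$ with $\mathsf S^1_2$ [BKO]; see also [CKKO]. For superpolynomial bounds we know of three unconditional results.

Atserias, Buss and Müller [ABM] proved that $\mathsf V^0_2$ is consistent with $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$, and likewise for barely superpolynomial non-deterministic time. They showed that small circuits would let $\mathsf V^0_2$ prove the pigeonhole principle by induction.

Thapen [Tha] added to the theory all true sentences $\forall\bar x\,\exists_2Y\,\theta(\bar x,Y)$ with $\theta\in\Sigma^{1,b}_0$. He obtained the consistency of $\mathsf{NEXP}\not\subseteq\mathsf{EXP/poly}$ and of $\mathsf{NEXP}\not\subseteq\mathsf{coNEXP}$. He left open the cases of $\mathsf{coNEXP/poly}$ and of $\mathsf{coNEXP}$ with parameters.

Atserias and Müller [AM] used a separation theorem of Takeuti [Tak] to prove that $\mathsf S^1_2$ is consistent with $\mathsf{EXP}\not\subseteq\mathsf{P/poly}$.

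### 1.2 New consistency results

A *bound* is a function $r:\mathbb N\to\mathbb N$ such that $x\mapsto r(|x|)$ is a $\mathsf{PV}$-function that is non-decreasing, provably in $\mathsf S^1_2$. Throughout, $\ell,r,t$ are bounds that provably satisfy
$$2\le\ell(n)\le n+2,\qquad n\le r(n)\le2^n,\qquad n\le t(n)\le 2^n .$$

A formula is *$r$-bounded* if it is built like a $\Sigma^{1,b}_0$-formula, except that set quantifiers $\exists_2Y{\le}r(|s|)$ and $\forall_2Y{\le}r(|s|)$ are allowed for terms $s$. We write $Z_u$ for $\{w\mid\langle u,w\rangle\in Z\}$.

**Definition 1.** The theory $\mathsf U[\ell,r]$ extends $\mathsf V^0_2$ by the following schemes, for $r$-bounded $\theta$ with parameters of both sorts:

- *comprehension:* $\exists_2Y{\le}z\ \forall u{\le}z\,(u\in Y\leftrightarrow\theta(u))$;
- *choice:* $\forall u{\le}z\,\exists_2Y\,\theta(u,Y)\to\exists_2Z\,\forall u{\le}z\,\theta(u,Z_u)$;
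- *induction* for $\exists_2Y\,\theta(i,Y)$ on $i$, up to any $y\le\ell(|z|)$.

The set $\mathsf{Tr}[r]$ consists of the true sentences $\forall\bar x\,\exists_2Y\,\theta(\bar x,Y)$ with $r$-bounded $\theta$.

For $r(n)=n$ the new quantifiers can be replaced by number quantifiers. In this case $\mathsf{Tr}:=\mathsf{Tr}[r]$ is Thapen's set of sentences, and $\mathsf U[n+2,r]$ is $\mathsf U^1_2$. Because of the smash function, already $\ell(n)=\lceil n^{1/k}\rceil+2$ gives $\mathsf U^1_2$ for any fixed $k$. Similarly, $r(n)=2^{\lceil n^{1/k}\rceil}$ gives all of $\mathsf V^1_2$.

**Definition 2.** For a formula $\varphi(x)$, let $\mathrm{LB}(\varphi)$ contain, for each $\Pi^{1,b}_1$-formula $\chi(x,e,Z)$, the sentence
$$\exists n_0{\in}\mathit{Log}\ \forall n{\in}\mathit{Log}\ \Big(n\ge n_0\to\forall e\,\forall_2Z\,\exists x\,\big(|x|=n\wedge\neg(\varphi(x)\leftrightarrow\chi(x,e,Z))\big)\Big).$$

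So at no large length is $\varphi$ decided in $\mathsf{coNEXP}$, whatever the advice. Our main result is:

**Theorem 3.** *Assume that for every $k$ and all sufficiently large $n$,*
$$r(n^k)^{\ell(n^k)^k}\le t(n).\tag{1}$$
*Then $\mathsf U[\ell,r]+\mathsf{Tr}[r]+\mathrm{LB}(\varphi_t)$ is consistent. Here $\varphi_t(x)$ is a $\hat\Sigma^{1,b}_1$-formula that depends only on $t$ and whose quantifier bounds are polynomial in $t(|x|)$.*

**Corollary 4.** *Let $\mathsf U^{\rm sub}$ be the union of the theories $\mathsf U[\ell,r]+\mathsf{Tr}[r]$ over all $\ell(n)=n^{o(1)}$ and $r(n)=2^{n^{o(1)}}$. Then $\mathsf U^{\rm sub}$ is consistent with $\mathrm{LB}(\varphi_t)$ for $t(n)=2^n$. In particular, it is consistent with each formalization of $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ in [ABM].*

The case $\ell(n)=2$, $r(n)=n$ of Theorem 3 allows every superpolynomial bound $t$. It already implies the consistency results of [ABM] and [Tha] quoted above, and it settles both cases that Thapen left open.

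The full statement $\mathrm{LB}(\varphi_t)$ is false in the standard model, since the advice $Z$ can be a truth table. Thus Theorem 3 also supports Thapen's warning against reading such consistency results as evidence of truth.

Our second result concerns deterministic time and is purely first-order. Let $\mathsf T^1_2[r]$ be $\mathsf S^1_2$ plus $\Sigma^b_1$-induction up to any $y\le r(|z|)$. This is $\mathsf S^1_2$ for $r(n)=n$, and $\mathsf T^1_2$ for $r(n)=2^{\lceil n^{1/k}\rceil}$.

**Theorem 5.** *Assume that $r(n^k)^k\le t(n)$ for every $k$ and all sufficiently large $n$. There is an explicit deterministic machine $E$, depending only on $t$ and running in time polynomial in $t(|x|)$, such that $\mathsf T^1_2[r]$ is consistent with*
$$\exists x\,\forall C\ \neg\,\text{“}C(\cdot)\text{ is a halting computation of }E\text{ on }x\text{”}.$$

Here $C(\cdot)$ is the set of numbers accepted by the circuit $C$. The principal formalization in [AM] of a circuit lower bound for a deterministic machine says that its computations have no polynomial-size circuits. The displayed sentence implies this at all lengths from $|x|$ on. In that formalization we get:

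**Corollary 6.** *(a) $\mathsf S^1_2$ is consistent with $\mathsf{TIME}(\mathrm{poly}(t))\not\subseteq\mathsf{P/poly}$ for every superpolynomial bound $t$, for example for time $n^{O(\log\log\log n)}$.*

*(b) The union of the theories $\mathsf T^1_2[r]$ over all $r(n)=2^{n^{o(1)}}$ is consistent with $\mathsf{EXP}\not\subseteq\mathsf{P/poly}$.*

These results stop just short of $\mathsf U^1_2$ for $\mathsf{NEXP}$, of $\mathsf T^1_2$ for $\mathsf{EXP}$, and of polynomial time. We do not prove any of these endpoint cases. For the first we determine exactly what is missing.

**Theorem 7.** *The following are equivalent.*

*(a) $\mathsf U^1_2+\mathsf{Tr}$ is consistent with “$\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$”.*

*(b) $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$, or some sequence of unsatisfiable CNFs $F_N$, constructible in time $N^{O(1)}$, has no Frege refutations of size $2^{(\log N)^{O(1)}}$.*

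### 1.3 Saturation and diagonalization

For Theorem 3 we keep the central idea of [ABM]: a false counting principle defines a $\mathsf{NEXP}$-property with no least element. We change the model. Forcing in the style of Ajtai [Ajt], based on Håstad's lower bound for Frege proofs of growing depth [Hås], gives a model closed under short iterations of set operations. Herbrand saturation [Zam, Avi] turns this closure into induction and choice. Choice in turn gives $\Delta^{1,b}_1$-comprehension, which rules out $\mathsf{coNEXP}$-definitions. The use of saturation to obtain such comprehension goes back to Barwise and Schlipf [BS].

For Theorem 5 we replace the appeal to Takeuti's theorem by a direct diagonalization, modelled on Krajíček's work on implicit proofs [Kra04a, Kra04b]. The assumed circuits are used twice. Inside the theory they evaluate a compressed proof. Outside the theory they compress a proof until it can be given to itself as input.

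## 2 Models from Frege lower bounds

### 2.1 Preliminaries: bounded arithmetic

Notation follows [ABM], and [Kra95] is a general reference. The language contains the $\mathsf{PV}$-symbols, and $\mathit{Log}$ denotes the lengths greater than $1$. A $\hat\Sigma^{1,b}_1$-formula has the form $\exists_2Y\theta$ with $\theta\in\Sigma^{1,b}_0$. In the presence of choice, every $\Sigma^{1,b}_1$-formula is equivalent to one of this form. An $r$-bounded formula inspects its free set variables only below some monotone term in its free number variables.

The sentence $\alpha^c_\varphi$ says that for all $n\in\mathit{Log}$ some circuit $C\le2^{n^c}$ agrees with $\varphi$ below $2^n$. A machine is *explicit* if $\mathsf S^1_2(\alpha)$ verifies its resource bounds. For an explicit $\mathsf{NEXP}$-machine $M'$, the sentence $\alpha^c_{M'}$ is $\alpha^c_\varphi$ where $\varphi(x)$ says that $M'$ has an accepting computation on $x$.

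The sentence $\beta^c_{M'}$ says that for all $n\in\mathit{Log}$ there are circuits $C,D<2^{n^c}$ such that for all $x<2^n$:

- if $C(x)=0$, then no set is an accepting computation of $M'$ on $x$;
- if $C(x)=1$, then $D(x,\cdot)$ is one.

Finally, “$\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$” is $\{\neg\beta^c_{M_0}\mid c\in\mathbb N\}$ for the universal machine $M_0$ of [ABM].

**Lemma 8** ([ABM, §§3–4]).

*(a) For every $\hat\Sigma^{1,b}_1$-formula $\varphi(x)$ there is an explicit $\mathsf{NEXP}$-machine $M'$ such that $\mathsf V^0_2$ proves that $\varphi(x)$ holds iff $M'$ has an accepting computation on $x$. Its time is polynomial in $|x|$ and the quantifier bounds of $\varphi$.*

*(b) For every explicit $\mathsf{NEXP}$-machine $M'$ and every $c$ there is $d$ such that $\mathsf S^1_2(\alpha)$ proves $\beta^c_{M'}\to\alpha^c_{M'}$, $\ \alpha^c_{M_0}\to\alpha^d_{M'}$ and $\beta^c_{M_0}\to\beta^d_{M'}$.*

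*(c) $\mathsf{NEXP}\subseteq\mathsf{P/poly}$ iff some $\beta^c_{M_0}$ is true.*

### 2.2 Preliminaries: Frege systems

Propositional formulas are built from $\neg$ and unbounded $\bigvee$. Other connectives and the constants are abbreviations. Passing between the usual Frege systems, or applying the deduction lemma, costs a polynomial in size and a constant factor in depth.

A *Tseitin system modulo $q$* consists of a directed graph and charges $c_v\in\{0,\dots,q-1\}$ with $\sum_vc_v\not\equiv0\pmod q$. It asks for values $y_e\in\{0,\dots,q-1\}$ such that at each vertex $v$,
$$\sum_{e\text{ leaves }v}y_e-\sum_{e\text{ enters }v}y_e\equiv c_v\pmod q.$$
For graphs of bounded degree we write each equation as a CNF of constant size. For odd $N$, let $\mathrm{Ts}_N$ be the system modulo $2$ on the $N\times N$ torus with all charges $1$. We need the following form of Håstad's lower bound.

**Theorem 9** ([Hås]). *There is $\delta>0$ such that for all large odd $N$ and all $1\le d\le\delta\log N/\log\log N$, every depth-$d$ Frege refutation of $\mathrm{Ts}_N$ has size at least $2^{N^{\delta/d}}$.*

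### 2.3 A generic set sort

Fix a countable elementary extension $K$ of $\mathbb N$ and a nonstandard $n\in K$. Below, $j$ and $k$ are standard. Put
$$M:=\{a\in K\mid |a|\le n^j\text{ for some }j\},\qquad d_j:=\ell(n^j)^j,\qquad s_j:=2^{r(n^j)^j}.$$
A formula or proof in $K$ is *tame* if, for some $j$, it has depth at most $d_j$ and size at most $s_j$.

Tame depths are closed under products. Tame sizes are closed under products and under raising to the power $\ell(n^j)$. They include every $a\in M$, and also the number of subsets of $[0,r(|a|)]$.

We often use the following *uniformity* property. If each member of a $K$-coded family is tame, or has a tame refutation, then one $j$ works for all members. Indeed, the least index that works is a $K$-definable function of the member, so it attains a maximum.

**Theorem 10.** *Let $F\in K$ be a CNF in variables $p_u$, with $u$ below some element of $M$. Assume $F$ has no tame refutation. Then there are a family $\mathcal X$ of subsets of $M$ and an extension $\mathfrak N$ of $(M,\mathcal X)$ such that:*

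*(a) $(M,\mathcal X)\models\mathsf V^0_2$, and $\mathcal X$ contains all $K$-coded bounded subsets of $M$ and an assignment that satisfies every clause of $F$;*

*(b) $\mathfrak N\models\mathsf U[\ell,r]+\mathsf{Tr}[r]$;*

*(c) $r$-bounded formulas are absolute between $(M,\mathcal X)$ and $\mathfrak N$.*

The proof occupies the rest of this section.

**Lemma 11.** *Some of the tame formulas in the variables $p_u$ can be declared* true *so that:*

*(a) $\neg\sigma$ is true iff $\sigma$ is not, and $\bigvee_i\sigma_i$ is true iff some $\sigma_i$ is;*

*(b) every formula with a tame derivation from $F$ is true;*

*(c) in a $K$-coded sequence of tame formulas, of tame length and with a true member, there is a first true member.*

*Proof.* Call a finite set $\Gamma$ of tame formulas *consistent* if $F\cup\Gamma$ has no tame refutation. The empty set is consistent. A consistent $\Gamma$ stays consistent after adding one of $\sigma,\neg\sigma$.

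If a consistent $\Gamma$ contains $\bigvee_i\sigma_i$, it stays consistent after adding some $\sigma_i$. Otherwise, by uniformity, the refutations of the sets $F\cup\Gamma\cup\{\sigma_i\}$ would combine to a tame refutation of $F\cup\Gamma$.

Enumerate the countably many tame formulas and decide them one by one. Whenever a disjunction is accepted, add one of its disjuncts. Declare true the formulas added. This gives (a) and (b). For (c), apply (a) and (b) to
$$\bigvee_i\sigma_i\to\bigvee_i\Big(\sigma_i\wedge\neg\bigvee_{i'<i}\sigma_{i'}\Big),$$
which has a tame proof. ∎

A *name* is a $K$-coded sequence $\nu=(\nu_u)_{u<b}$ of tame formulas with $b\in M$. It names the set $\{u<b\mid\nu_u\text{ is true}\}$. Let $\mathcal X$ consist of all named sets.

Sequences of constants name the $K$-coded bounded subsets of $M$. The sequence $(p_u)_u$ names an assignment that satisfies every clause of $F$. Every nonempty set in $\mathcal X$ has a least and a greatest element, by Lemma 11(c).

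*Short sets are not new:* if $X\in\mathcal X$ and $X\le w=r(|a|)$ with $a\in M$, then $X$ is $K$-coded. To see this, let $\nu$ name $X$. The formula
$$\bigvee_{A\subseteq[0,w]}\Big(\bigwedge_{u\in A}\nu_u\wedge\bigwedge_{u\in[0,w]\setminus A}\neg\nu_u\Big),$$
where $A$ ranges over $K$-coded sets, has a tame proof by case distinction. So one of its disjuncts is true.

It follows that $r$-bounded formulas with $K$-coded parameters have the same truth value in $K$ and in $(M,\mathcal X)$.

### 2.4 Shallow functions

A *template* is a tame formula that may contain, besides the $p_u$, placeholders for the entries of some names. Substituting names $\bar\nu$ into a template $\tau$ gives a tame formula $\tau[\bar\nu]$.

**Definition 12.** A function $f(\bar x,\bar X)$ on $(M,\mathcal X)$ with values in $\mathcal X$ is *shallow* if for every $b\in M$ there are $b'\in M$ and a $K$-coded family of templates $\tau_{\bar x,u}$, for $\bar x<b$ and $u<b'$, with the following property. Whenever $\bar x<b$ and $\bar\nu$ are names of length $b$ for $\bar X$, the sequence $(\tau_{\bar x,u}[\bar\nu])_{u<b'}$ names $f(\bar x,\bar X)$.

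A function $f$ with values in $M$ is shallow if $\{f(\bar x,\bar X)\}$ is.

**Lemma 13.** *The shallow functions include all projections and constants and are closed under composition. Moreover, for $r$-bounded $\theta$ and shallow set-valued $g,h$, the following are shallow, with further arguments suppressed:*

*(a) every $K$-definable function that maps tuples from $M$ into $M$, or into the $K$-coded bounded subsets of $M$;*

*(b) $\{u\le z\mid\theta(u)\}$, and $\min X$ and $\max X$, taken to be $0$ for empty $X$;*

*(c) the set $A\subseteq[0,r(|z|)]$ with least code in $K$ such that $\theta(A)$, or $\emptyset$ if there is none;*

*(d) the function equal to $g$ if $\theta$ holds and to $h$ otherwise, and the function $\{\langle i,u\rangle\mid i\le z,\ u\in h(i)\}$;*

*(e) the function that maps $z,w,Y$ to the unique $Z\subseteq\{\langle i,u\rangle\mid i\le\ell(|z|),\ u\le w\}$ in $\mathcal X$ with*
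$$Z_0=Y\cap[0,w],\qquad Z_{i+1}=h(i,Z_i)\cap[0,w]\quad\text{for }i<\ell(|z|).$$

*Proof.* Projections and constants are clear. To compose at a set argument, substitute templates into templates. To compose at a number argument whose value has templates $\gamma_y$, use $\bigvee_y(\gamma_y\wedge\tau_{y,u})$. For (a), use constants as templates.

Translate $\theta(\bar x,\bar X)$ into templates $\langle\theta\rangle_{\bar x}$ in the manner of Paris and Wilkie. An existential number quantifier becomes a disjunction over its values. An existential set quantifier becomes a disjunction over the $K$-coded sets in its range. The result is tame. By Lemma 11(a), and because short sets are not new, $\langle\theta\rangle_{\bar x}[\bar\nu]$ is true iff $\theta(\bar x,\bar X)$ holds.

This gives the first function in (b). The minimum is named by the formulas $\nu_u\wedge\neg\bigvee_{u'<u}\nu_{u'}$, with an extra case for the empty set. The maximum is similar.

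For (c), the least $A$ exists by Lemma 11(c). The template for position $u$ is
$$\bigvee_{A\ni u}\Big(\langle\theta(A)\rangle\wedge\neg\bigvee_{A'<A}\langle\theta(A')\rangle\Big).$$
For (d), use a Boolean case distinction and a reindexing of templates, respectively.

For (e), uniqueness holds because the set of rows where two solutions differ lies in $\mathcal X$ by (b), and it can have no least element.

For existence, fix $b\in M$ and take templates for $h$ at the bound $b+\ell(|b|)+1$. Say they have depth at most $d_j$ and size at most $s_j$, where $|b|\le n^j$. Define templates $\sigma^i_u$ by recursion on $i\le\ell(|z|)$ in $K$. For $u\le w$, let $\sigma^0_u$ be the placeholder for $u\in Y$. Obtain $\sigma^{i+1}_u$ by substituting the sequence $\sigma^i$ into the template for $u\in h(i,\cdot)$. For $u>w$, let $\sigma^i_u$ be the constant false.

These templates have depth $O(d_j\ell(n^j))$ and size at most $s_j^{\ell(n^j)+1}$, so they are tame. Given names for the arguments, let $Z$ be the set named by all the $\sigma^i_u$ together. Then $\sigma^i$ names $Z_i$ for every $i$. By Definition 12, $\sigma^{i+1}$ therefore names $h(i,Z_i)\cap[0,w]$, as required. ∎

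### 2.5 Saturation

Expand $(M,\mathcal X)$ by a symbol for each shallow function. Let $\mathsf T^*$ be the set of all universal sentences true in the expansion, where quantifiers of both sorts are counted.

Every $r$-bounded formula is $\mathsf T^*$-equivalent to a quantifier-free one. Indeed, Lemma 13(b,c) provides Skolem functions for both kinds of quantifier. By induction on the formula, their defining properties are universal.

In the same way $\mathsf T^*$ proves comprehension, the least number principle and induction for $r$-bounded formulas. It proves set-boundedness using $\max$, and extensionality using the minimum of the symmetric difference. So $\mathsf T^*$ contains $\mathsf V^0_2$.

It also proves $\mathsf{Tr}[r]$. Suppose $\forall\bar x\,\exists_2Y\,\theta$ is true. Then witnesses can be chosen below a term in $\bar x$. Let $f(\bar x)$ be the least such witness in $K$. This function is shallow by Lemma 13(a), and $\theta(\bar x,f(\bar x))$ holds throughout $(M,\mathcal X)$. Hence $\mathsf T^*$ proves it.

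**Lemma 14** ([Avi]). *Every consistent universal theory has a model with the following property. Whenever $\forall\bar x\,\exists y\,\theta(\bar x,y)$ holds for a quantifier-free $\theta$ with parameters, there are finitely many terms $\tau_i$ with parameters such that $\forall\bar x\,\bigvee_i\theta(\bar x,\tau_i(\bar x))$ holds. The variables may be of either sort.*

*Proof.* Given a model and such a $\theta$, let $\Delta$ be the set of universal sentences with parameters that hold in the model. If $\Delta+\forall y\,\neg\theta(\bar c,y)$ is consistent for new constants $\bar c$, pass to a model of it. Otherwise, Herbrand's theorem gives the terms.

Either outcome is expressed by a universal sentence with parameters. So it persists in later steps and in unions of chains. Treat all $\theta$ in a transfinite sequence, and repeat this $\omega$ times. ∎

*Proof of Theorem 10.* Let $\mathfrak N$ be such a model of $\mathsf T^*$. It extends $(M,\mathcal X)$ because all elements have constants. Only choice and induction remain to be checked.

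By Lemma 13(d), finitely many witnessing terms can be merged into one. Thus a statement $\forall\bar x\,\forall_2\bar X\,\exists_2Y\,\theta$ that holds in $\mathfrak N$, with $\theta$ $r$-bounded, is witnessed by one shallow function with parameters from $\mathfrak N$.

For choice, suppose $\forall u{\le}z\,\exists_2Y\,\theta(u,Y)$, and let $h(u)$ witness this. The second function of Lemma 13(d) gives $Z$ with $Z_u=h(u)$ for all $u\le z$.

For induction, suppose that $y\le\ell(|z|)$, that $\theta(0,Y)$ holds, and that the induction step holds below $y$. Then
$$\forall i\,\forall_2X\,\exists_2X'\ \big(i<y\wedge\theta(i,X)\to\theta(i+1,X')\big).$$
Let $h(i,X)$ witness this. Choose $w$ so that $\theta(i,X)$ inspects only $X\cap[0,w]$ for all $i\le y$. Let $Z$ be given by Lemma 13(e). Its recursion equations are universal, so they hold in $\mathfrak N$. Induction for $r$-bounded formulas now gives $\theta(i,Z_i)$ for all $i\le y$. ∎

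## 3 Consistency for non-deterministic time

### 3.1 Formalization

Fix $q\ge2$; the main case is $q=2$. Let $\mathrm{Part}(y,Y)$ be a $\Sigma^{1,b}_0$-formula saying that $Y$ codes an equivalence relation on $[0,y)$ whose classes all have $q$ elements. Define
$$\psi(y):=\ q\nmid y\ \wedge\ \exists_2Y\,\mathrm{Part}(y,Y),$$
$$\varphi_t(x):=\ \exists y{\le}t(|x|)\ \big(x=2^{|x|-1}+y\ \wedge\ \psi(y)\big).$$
Moving the set quantifier to the front makes $\varphi_t$ a $\hat\Sigma^{1,b}_1$-formula.

**Lemma 15.** *Let $\mathfrak N$ be a model of $\mathsf V^0_2$ and $\Sigma^{1,b}_1$-choice. Suppose $\psi(y_0)$ holds and $2y_0<t(n_0)$ for some $n_0\in\mathit{Log}$. Then $\mathfrak N\models\mathrm{LB}(\varphi_t)$.*

*Proof.* First, $\psi$ has no least witness. If $\psi(y)$ holds, then $y>q$. Delete one class $B$. The number of points $\ge y-q$ outside $B$ equals the number of points $<y-q$ inside $B$, and it is at most $q$. Rename the former as the latter. The resulting relation exists by comprehension and witnesses $\psi(y-q)$.

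Now suppose that a $\Pi^{1,b}_1$-formula with parameters agrees with $\varphi_t$ at some length $n\ge n_0$. For $y\le y_0$, the number $2^{n-1}+y$ has length $n$, and it satisfies $\varphi_t$ iff $\psi(y)$. So there are $\Sigma^{1,b}_0$-formulas $\theta,\eta$ such that for all $y\le y_0$,
$$\psi(y)\leftrightarrow\exists_2Y\,\theta(y,Y)\qquad\text{and}\qquad\neg\psi(y)\leftrightarrow\exists_2Y\,\eta(y,Y).$$
Choice gives a set $Z$ with $\theta(y,Z_y)\vee\eta(y,Z_y)$ for all $y\le y_0$. Then $\psi(y)$ is equivalent to $\theta(y,Z_y)$ on $[0,y_0]$. Hence $\psi$ has a least witness, a contradiction. ∎

**Lemma 16.** *In the setting of Theorem 10, let $F$ be a Tseitin system modulo $q$ on a graph $(V,A)$ of standard degree. Then $\mathfrak N\models\psi(y_0)$ for $y_0:=q|A|+\sum_v(q-c_v)$.*

*Proof.* Note that $q\nmid y_0$. In $K$, split $[0,y_0)$ into $q$ points for each edge and $q-c_v$ points for each vertex $v$.

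The family $\mathcal X$ contains a solution $(y_e)_e$ of $F$. Give the first $y_e$ points of edge $e$ to its tail and the other $q-y_e$ to its head. Each vertex also keeps its own points. Then each vertex holds a standard number of points, and by its equation this number is divisible by $q$. Let it group them into blocks of size $q$ in increasing order.

This partition is $\Sigma^{1,b}_0$-definable from the solution and $K$-coded tables. So it belongs to $\mathcal X$, and it remains a partition in $\mathfrak N$ by Theorem 10(c). ∎

### 3.2 Consistency

*Proof of Theorem 3.* Choose an odd nonstandard $N\in K$. Put $F:=\mathrm{Ts}_N$, so that $y_0=5N^2$. Let $n$ be least with $2y_0<t(n)$. Then $n$ is nonstandard, $N<2^n$, and $t(n-1)\le10N^2\le N^3$. Since $n\le(n-1)^2$, condition (1) at $n-1$ with $2k$ in place of $k$ gives
$$r(n^k)^{d_k}\le N^3\qquad\text{for all standard }k.\tag2$$

We check that $F$ has no tame refutation. Fix $j\ge1$. For $k\ge j$ we have $d_k\ge2^{k-j}d_j$. Also $r(n^k)\ge n\ge\log N$. So for sufficiently large standard $k$, (2) yields
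$$d_j\le3\cdot2^{j-k}\,\frac{\log N}{\log\log N}\le\frac{\delta\log N}{\log\log N}$$
and
$$N^{\delta/d_j}\ge r(n^k)^{\delta2^{k-j}/3}>r(n^j)^j.$$
Theorem 9 holds in $K$. It shows that refutations of $F$ of depth $d_j$ have size greater than $s_j$.

Now apply Theorem 10. By Lemmas 16 and 15, the model $\mathfrak N$ satisfies $\mathrm{LB}(\varphi_t)$. ∎

*Proof of Corollary 4.* A finite part of $\mathsf U^{\rm sub}$ involves finitely many bounds. Their maxima $\ell$ and $r$ satisfy $r(n^k)^{\ell(n^k)^k}=2^{n^{o(1)}}$ for every $k$. So (1) holds for $t(n)=2^n$, and compactness gives the first claim.

Taking $\chi$ to be circuit evaluation shows that $\mathrm{LB}(\varphi_t)$ implies every $\neg\alpha^c_{\varphi_t}$. By Lemma 8(a,b), it then implies every $\neg\alpha^c_{M_0}$ and every $\neg\beta^c_{M_0}$. ∎

**Remark 17.** The theory $\mathsf U^{\rm sub}$ is strictly stronger than $\mathsf V^0_2+\mathsf{Tr}$. It contains the true sentence saying that $\psi(y)$ fails for all $y\le|x|^{\|x\|}$. The proof of Theorem 3, run with $\ell(n)=2$, $r(n)=n$ and $t(n)=\min\{2^n,n^{|n|}\}$, gives a model of $\mathsf V^0_2+\mathsf{Tr}$ where this sentence is false.

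### 3.3 A conditional strengthening to modular counting

Let $\mathrm{Mod}_p$ be the axiom saying that for all $X$ and $z$, some set tabulates $|X\cap[0,i)|\bmod p$ for $i\le z$, as specified by the obvious recursion on $i$. Consider the following hypothesis on Frege systems with $\mathrm{MOD}_p$ connectives, as defined in [BIK+].

$(H_p)$ There are $q$ and an infinite family of Tseitin systems modulo $q$ on graphs of bounded degree with this property. For every $d$ there is $\epsilon>0$ such that depth-$d$ refutations of the members with $N$ vertices need size $2^{N^\epsilon}$, for all large $N$.

Lower bounds of this kind are announced in the recent preprint [Pre]. We have not checked them, so we keep $(H_p)$ as a hypothesis. Nothing else in this paper depends on it.

**Proposition 18.** *Assume $(H_p)$. Then Theorem 3 holds for $\ell(n)=2$ with $\mathrm{Mod}_p$ added to the theory.*

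*Proof.* Allow $\mathrm{MOD}_p$ connectives throughout Section 2. By Lemma 11(b), all tame instances of their defining axioms are true. So the formulas $\mathrm{MOD}_{p,a}(\nu_0,\dots,\nu_{i-1})$ name a counting table for the set named by $\nu$. The table is unique by induction, so it is a shallow function of $X$ and $z$. Hence $\mathsf T^*$ proves $\mathrm{Mod}_p$.

Take a member $F$ of the family with a nonstandard number $N$ of vertices, and choose $n$ as before. Then (2) holds and each $d_j$ is standard. For standard $\epsilon>0$, (2) gives $2^{N^\epsilon}>s_j$. So $F$ has no tame refutation, and we conclude as before. ∎

## 4 Consistency for deterministic time

### 4.1 Formalization

A *gate list* is a sequence of gates, each a constant or a binary Boolean operation on two earlier gates. A circuit $D$ *describes* the list if $D(i,\cdot)$ gives the bits of the record of gate $i$. Ill-formed records are read as the constant $0$.

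On input $x=\langle D,z\rangle$, the machine $E$ evaluates the first $t(|x|)$ gates described by $D$. In round $i$ it computes the record of gate $i$. It then sweeps over the first $t(|x|)$ cells of a *value tape* and back. On the way it collects the two arguments and writes the value of gate $i$ into cell $i+1$.

We clock these loops as in [ABM, §3]. All rounds then take the same number of steps, and the head position on the value tape is a $\mathsf{PV}$-function of $x$ and the time. All other tapes have length polynomial in $|x|$.

By quantifier-free induction on the time, $\mathsf S^1_2(\alpha)$ proves three things about any computation of $E$:

- it follows this schedule;
- cell $i+1$ does not change after round $i$;
- round $i$ writes the value that gate $i$ takes on the stored arguments.

In particular, $E$ is explicit and runs in time polynomial in $t(|x|)$. Define
$$\varepsilon:=\ \forall x\,\exists C\ \text{“}C(\cdot)\text{ is a halting computation of }E\text{ on }x\text{”}.$$
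Provably in $\mathsf S^1_2$, every $\mathsf{PV}$-predicate has circuits at each length. By reading off the final value tape, $\mathsf S^1_2+\varepsilon$ therefore proves:

> **(Ev)** If $m\in\mathit{Log}$ and a gate list of length at most $t(m)$ is given by a $\mathsf{PV}$-function with parameters, then some circuit computes values for its gates that satisfy all gate equations.

### 4.2 Certificates

We need a proof format that can be checked one position at a time. Let $\kappa$ be a sufficiently large constant.

A *marked circuit* consists of $m$ input gates followed by constant and binary gates. Some gates are *marked*, and each marked gate carries a list of $\kappa$ gates. A marked gate $g_i$ is *justified* if $g_i=1$ follows propositionally from

- the defining equations of the listed gates, and
- the equations $g_{i'}=1$ for those listed gates that are marked and have $i'<i$.

**Lemma 19.** *Suppose we are given a circuit and an Extended Frege derivation of its output from its gate equations. In polynomial time we can extend the circuit to a marked circuit in which all marked gates are justified and the last gate is a marked copy of the output.*

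*Proof.* Append a gate for each distinct subformula of the derivation. An extension variable becomes a copy of the gate of its defining formula. Other variables not in the circuit become the constant $0$. Then append a marked copy of the gate of each line, in the order of the lines.

Each axiom, extension axiom, gate equation or inference is justified by the marked copies of its premises and the equations of a bounded number of gates. ∎

Let $\mathrm{Tab}(e,b,m)$ be the usual tableau circuit with inputs $C,w\in\{0,1\}^m$. It simulates $b$ steps of machine $e$ on $(e,b,C,w)$ and outputs $1$ iff the machine accepts. Its size and any one of its gates can be computed in time polynomial in $|e|+|b|+m$.

**Definition 20.** A string $C\in\{0,1\}^m$ is an *$(e,b)$-certificate* if it codes, with padding, a triple $(T,a,D)$ such that $2T\le t(m)$ and $D$ describes a well-formed marked circuit with $m$ inputs and $T$ gates in which:

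1. every marked gate is justified;
2. a copy of $\mathrm{Tab}(e,b,m)$ starts at position $a$, reading its first argument from the input gates and its second from the $m$ gates before position $a$;
3. the last gate is a marked copy of the output of this block.

This amounts to a few conditions on the triple and one local condition for each position $w<T<2^m$. So there is a predicate $\mathrm{Def}(e,b,C,w)$, read “$w\in\{0,1\}^m$ is a defect of $C$”, such that $C$ is an $(e,b)$-certificate iff it has no defect. If the triple itself is faulty, every $w$ counts as a defect.

The predicate is computable in time polynomial in $|e|+|b|+m$. Only the *length* of $b$ enters this bound. Hence we can fix a machine $e_0$ for $\mathrm{Def}$ and a polynomial $b(m)$ such that $e_0$ provably halts within $b(m)$ steps on $(e_0,b(m),C,w)$.

Write $\mathrm{Def}_m$ and $\mathrm{Tab}_m$ for these choices. By the usual formalization of the Cook–Levin construction,
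$$\mathsf S^1_2\vdash\ \mathrm{Tab}_m(C,w)=1\leftrightarrow\mathrm{Def}_m(C,w).\tag3$$
Thus a certificate is a compressed proof that every string of its own length has a defect. Let
$$G(m):=\ \forall C{\in}\{0,1\}^m\ \exists w{\in}\{0,1\}^m\ \mathrm{Def}_m(C,w).$$

### 4.3 Consistency

**Lemma 21.** $\mathsf S^1_2+\varepsilon$ *proves* $\forall m{\in}\mathit{Log}\ G(m)$.

*Proof.* Argue in the theory, and suppose that $C$ has no defect. Take the marked circuit described by $C$ and replace its input gates by the bits of $C$ itself.

Append gates $A_0,\dots,A_{T-1}$ as follows, reading $A_{-1}$ as $1$. If $g_i$ is marked, put $A_i:=A_{i-1}\wedge g_i$. Otherwise put $A_i:=A_{i-1}$. The resulting list has length $2T\le t(m)$, so (Ev) gives a circuit for its values.

By quantifier-free induction, $A_{i'}=0$ implies $A_i=0$ for all $i\ge i'$. So if $A_{i-1}=1$, then all marked gates before $g_i$ have value $1$. If $g_i$ is marked, its justification then gives $g_i=1$. In either case $A_i=1$. A second quantifier-free induction yields $A_{T-1}=1$.

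Hence the last gate of the marked circuit has value $1$, and so does the output of the copy of $\mathrm{Tab}_m$. That block has polynomial size, so its values are coded by a number. They form the evaluation of $\mathrm{Tab}_m$ on $(C,w)$, where $w$ lists the values of the $m$ gates before position $a$. By (3), $w$ is a defect of $C$, a contradiction. ∎

**Lemma 22.** *Let $r,t$ be as in Theorem 5. Suppose $\varepsilon$ holds in the standard model with circuits of size polynomial in $|x|$. Then $\mathsf T^1_2[r]$ does not prove $\forall m{\in}\mathit{Log}\ G(m)$.*

*Proof.* Suppose it does. We first claim that for some $k$,
$$\mathsf S^1_2\vdash\ \forall m{\in}\mathit{Log}\ \forall z\ \big(r(m^k)\le|z|\to G(m)\big).\tag4$$
If not, compactness gives a model of $\mathsf S^1_2$ with elements $m,z$ such that $G(m)$ fails and $r(m^k)\le|z|$ for all standard $k$.

Consider the cut of numbers whose length is at most $m^k$ for some standard $k$. It satisfies $\mathsf S^1_2$ and $\neg G(m)$, because bounded formulas are absolute for it. It also satisfies $\mathsf T^1_2[r]$, since each required instance of induction is an instance of length induction in the whole model. This contradiction proves (4).

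Buss' witnessing theorem [Bus], applied to (4), gives a $\mathsf{PV}$-function $f$ such that $\mathsf{PV}$ proves $\mathrm{Tab}_m(C,f(C,z))=1$ whenever $C\in\{0,1\}^m$ and $r(m^k)\le|z|$. Fix $z$ to be the all-ones string of length $r(m^k)$.

Cook's translation [Coo; Kra95, §9.2] now gives Extended Frege proofs that the circuit $C\mapsto\mathrm{Tab}_m(C,f(C,z))$ always outputs $1$. These proofs are constructible in time polynomial in $r(m^k)$.

Lay out this circuit as in Definition 20(2), and apply Lemma 19. We obtain a marked circuit $\Pi_m$ satisfying conditions 1–3. After increasing $k$, its list of records, padded to equal length, can be computed from $m$ in time
$$S(m):=r(m^k)^k.$$
The hypothesis on $r$ and $t$, together with $t(n)\le2^n$, gives $\log S(m)=m^{o(1)}$ and $2S(m)\le t(m)$ for large $m$.

It remains to compress $\Pi_m$. By the assumption on $\varepsilon$, there is a constant $c$ with the following property for all large $n$. If a gate list of length at most $t(n)$ is described by a circuit of at most $n$ bits, then its values are computed by a circuit of at most $n^c$ bits.

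Put $n:=\lceil m^{1/(c+1)}\rceil$. The tableau of the computation of $\Pi_m$ is a gate list of length $S(m)^{O(1)}$. For large $m$ this length is at most $t(n)$, again by the hypothesis on $r$ and $t$. The list is described by a circuit of $(\log S(m))^{O(1)}\le n$ bits.

So $\Pi_m$ is described by a circuit $D$ of at most $n^c\,m^{o(1)}$ bits. For large $m$, the triple $(T,a,D)$ fits into $m$ bits and is a certificate. Thus $G(m)$ is false, although $\mathsf T^1_2[r]$ is a true theory. ∎

*Proof of Theorem 5.* Suppose $\mathsf T^1_2[r]$ proves $\varepsilon$. Parikh's theorem, applied to $\mathsf T^1_2$, bounds $C$ by a term in $x$. So $\varepsilon$ is true with circuits of polynomial size. By Lemma 21 the theory proves $\forall m{\in}\mathit{Log}\ G(m)$, contradicting Lemma 22. ∎

*Proof of Corollary 6.* For (a), take $r(n)=n$. For (b), take $t(n)=2^n$ and use compactness as in Corollary 4. ∎

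## 5 Limits

Two features of Theorem 3 are best possible in a simple sense.

First, $\mathsf V^1_2$ refutes $\mathrm{LB}(\varphi)$ for every $\hat\Sigma^{1,b}_1$-formula $\varphi$, because it proves that the truth tables of $\varphi$ exist.

Second, for $\varphi\in\Sigma^b_1$ each $\alpha^c_\varphi$ is the universal closure of a bounded number-sort formula. If it is true, it follows from $\mathsf{Tr}$. So any theory containing $\mathsf{Tr}$ can be consistent with $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ only if this conjecture is true.

We finish with the endpoint $\mathsf U^1_2$.

*Proof of Theorem 7.* Assume (b). If $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$, then the standard model witnesses (a), by Lemma 8(c).

Otherwise, choose a nonstandard $N\in K$ such that $F_N$ has no Frege refutation of size $2^{|N|^j}$ for any standard $j$. Apply Theorem 10 with $n=|N|$ and the bounds $\ell(m)=m+2$, $r(m)=m$. This gives $\mathfrak N\models\mathsf U^1_2+\mathsf{Tr}$.

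Let $\varphi(x)$ say that there are a computation of the algorithm constructing $F_x$ and an assignment satisfying its output. Then $\varphi(N)$ holds in $(M,\mathcal X)$, and hence in $\mathfrak N$. So the machine $M'$ of Lemma 8(a) has an accepting computation on $N$ in $\mathfrak N$.

In the standard model $M'$ accepts nothing. Hence $\mathsf{Tr}$ says that no circuit represents an accepting computation of $M'$. Thus every $\beta^d_{M'}$ fails in $\mathfrak N$. By Lemma 8(b), so does every $\beta^c_{M_0}$.

Conversely, assume (b) fails. Then some $\beta^c_{M_0}$ is true by Lemma 8(c), and $\mathsf{NEXP}=\mathsf{EXP}$ by [IKW].

The formula “$Y$ is an accepting computation of $M_0$ on $x$” is $\Pi^b_1(\alpha)$. It translates into a CNF $H_x$ in the bits of $Y$, with one clause for each rejecting query path of its polynomial-time matrix. Provably in $\mathsf V^0_2$, every accepting computation on $x$ satisfies $H_x$.

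For a sufficiently large constant $k$, put $F_N:=H_x$ if $N=\langle x,2^{|x|^k}\rangle$ and $M_0$ does not accept $x$. For all other $N$, let $F_N$ be a trivial contradiction. Since $\mathsf{NEXP}=\mathsf{EXP}$, this sequence is constructible in time $N^{O(1)}$. As (b) fails, $H_x$ has a Frege refutation of size $2^{|x|^{O(1)}}$ whenever $M_0$ does not accept $x$.

So $\mathsf{Tr}$ contains the following sentence. For every $n\in\mathit{Log}$ there are a set $\Pi$ and circuits $C,D<2^{n^c}$ such that for all $x<2^n$:

- if $C(x)=1$, then $D(x,\cdot)$ is an accepting computation of $M_0$ on $x$;
- if $C(x)=0$, then $\Pi_x$ codes a Frege refutation of $H_x$.

The theory $\mathsf U^1_2$ proves the soundness of Frege proofs coded by sets [Kra95, §9.3]. Therefore $\mathsf U^1_2+\mathsf{Tr}$ proves $\beta^c_{M_0}$, and (a) fails. ∎
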